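\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{conj}[te]{Conjecture}
\newtheorem{de}[te]{Definition}
\newtheorem{rem}[te]{Remark}
\newtheorem{rems}[te]{Remarks}
\newtheorem{prob}[te]{Problem}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Sharply $3$-transitive groups and singular quadratic forms]
{Sharply $3$-transitive groups, twisted projective groups, and singular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that every KT-nearfield is a commutative field with a twisted multiplication, and that every sharply $3$-transitive group with split point stabilisers lies between $PSL_2(K)$ and $P\Gamma L_2(K)$ for some field $K$. We disprove both forms of this conjecture. For each $n\geq3$, we construct a countable counterexample of characteristic $2$ from a totally singular quadratic form of dimension $n$ and a free group of semi-similarities acting regularly on its projective space. Moreover, we determine, in all characteristics and without finiteness assumptions, the sharply $3$-transitive groups which arise from quadratic Jordan division algebras: they are the conjectured groups together with the groups of totally singular forms.
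\end{abstract}

\maketitle

\section*{Introduction}

In 1936, Zassenhaus \cite{Z} showed that a finite sharply $3$-transitive permutation group is either $PGL_2(q)$, or one of the groups $\mathrm{M}(q^2)$, which result from $PGL_2(q^2)$ by letting half of its elements act semilinearly. Basarab and M\"uller \cite[\S6]{BM} exhibit $\mathrm{M}(q^2)$ as a deformation of $PGL_2(q^2)$, and name a structure theory for multiply transitive groups, finite or infinite, among the aims of their work. By theorems of Tits \cite{Ti} and Hall \cite{Ha}, there are no infinite sharply $4$-transitive groups. One is thus led to ask how much of Zassenhaus' theorem survives for infinite sharply $3$-transitive groups.

This question falls into two parts. The point stabilisers of such a group are sharply $2$-transitive, and they may or may not be \emph{split}, that is, possess a regular normal subgroup. Building on the work of Rips, Segev, and Tent \cite{RST}, Tent \cite{Te} constructed non-split examples of characteristic $2$; see also Amelio and Andr\'e \cite{AA}. The split groups, on the other hand, correspond to the \emph{KT-nearfields} of Kerby and Wefelscheid \cite{KW}, \cite{Ke}. For these, Zassenhaus' theorem has been expected to remain true: every split sharply $3$-transitive group should arise from some $PGL_2(K)$ by twisting with field automorphisms. This conjecture is recorded by Gr\"uninger \cite{Gr}, who proves it for near-fields of characteristic different from $2$ having finite dimension over their kernel, thereby extending a result of Kerby in dimension $2$.

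The present paper makes two contributions. Firstly, we show that the conjecture is false; cf.\ Theorem~\ref{Thm:Main}. For every $n\geq3$, there is a countable split sharply $3$-transitive group $G_n$ of characteristic $2$ which is not permutation isomorphic to a subgroup of $P\Gamma L_2(K)$ on the projective line $\PP^1(K)$, for any field $K$. The conjecture fails even in its weakest form, since the near-field of $G_n$ is not coupled to any commutative field.

The group $G_n$ acts on $V\cup\{\infty\}$, where $V$ is an $n$-dimensional space with an anisotropic totally singular quadratic form. The translations of $V$ and the inversion of the form generate a well-known group of mixed type, which is only $2$-transitive. The difficulty is to find a group of semi-similarities acting \emph{regularly} on the lines of $V$. We obtain one by merging orbits, one free generator at a time. This strategy is familiar from \cite{RST} and \cite{Te}, and Zassenhaus \cite{Z2} has used a universal completion process to construct near-fields. Here, however, the new generator has to respect a quadratic form, and so has to move the ground field. We therefore build the new field as a tree of copies of the old one, and use the tree to control fixed points.

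Secondly, we show that totally singular forms are the only source of counterexamples among the groups coming from quadratic Jordan division algebras; cf.\ Theorem~\ref{Thm:Jordan}. The approach to KT-nearfields through Jordan algebras is due to Gr\"uninger \cite{Gr}. Our argument covers all characteristics and dimensions, and does not use the classification of Jordan division algebras.

We do not settle the conjecture in characteristic different from $2$. There, Theorem~\ref{Thm:Jordan} only reduces it to the conjecture that Moufang sets with abelian root groups come from Jordan algebras. Nor do we prove anything about non-split groups.

\medskip
\textit{Contents}
\begin{enumerate}
\item[\S1.] Split sharply $3$-transitive groups.
\item[\S2.] Groups arising from totally singular forms.
\item[\S3.] Groups of Jordan type.
\item[\S4.] Generic similarities.
\item[\S5.] Regular groups of semi-similarities.
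\end{enumerate}

\section{Split sharply $3$-transitive groups}

Throughout, groups act from the left, and fields are commutative.

\subsection{The near-field of a split group}
Let $G$ be sharply $3$-transitive on a set $X$, and fix distinct points $0,\infty\in X$. We call $G$ \emph{split} if $G_\infty$ has a normal subgroup acting regularly on $X\sm\{\infty\}$. It is classical that this subgroup is then unique and abelian, and that it is a vector space over a prime field; cf.\ \cite{Ke}. The characteristic of this field is the \emph{characteristic} of $G$. Thus, we may write
\[
X=V\cup\{\infty\},\qquad G_\infty=V\rtimes H,
\]
where $V$ is an abelian group acting on itself by translations, and $H=G_{0,\infty}$ is a subgroup of $\mathrm{Aut}(V)$ acting regularly on $V\sm\{0\}$.

Given $e\in V\sm\{0\}$, the multiplication $(he)\cdot v:=hv$ turns $V$ into a near-field. Together with the element of $G$ which interchanges $0$ and $\infty$ and fixes $e$, this is the KT-nearfield of $G$. The near-field is \emph{coupled to a field}, or a Dickson near-field over a field, if $V$ is the additive group of a field $K$ such that $H$ is contained in
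\[
\Gamma L_1(K)=\big\{x\mapsto a\varphi(x):\,a\in K^\times,\ \varphi\in\mathrm{Aut}(K)\big\}.
\]

\subsection{The conjecture and the main result}
We call $G$ \emph{twisted projective} if $X$ can be identified with $\PP^1(K)$, for some field $K$, in such a way that $PSL_2(K)\leq G\leq P\Gamma L_2(K)$. The groups $PGL_2(K)$ and $\mathrm{M}(q^2)$ are examples. The conjecture recorded in \cite[\S1]{Gr} may be stated as follows.

\begin{conj}
\label{Conj:KT}
Every split sharply $3$-transitive group is twisted projective; in particular, its near-field is coupled to a field.
\end{conj}

Our main result is the following.

\begin{te}
\label{Thm:Main}
For every integer $n\geq3,$ there exists a countable split sharply $3$-transitive group $G_n$ of characteristic $2$ with the following properties.
\begin{enumerate}
\item[(i)] The near-field of $G_n$ is not coupled to any field.
\item[(ii)] There is no field $K$ such that $G_n$ is permutation isomorphic to a subgroup of $P\Gamma L_2(K)$ acting on $\PP^1(K)$.
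\item[(iii)] We have $H=k^\times\rtimes\Gamma,$ where $k$ is a field, $V$ is a $k$-vector space of dimension $n,$ and $\Gamma$ is a free group acting semilinearly on $V$.
\end{enumerate}
No two of the groups $G_n$ are permutation isomorphic.
\end{te}

The proof is completed in Section~\ref{Subsec:Proof}. We note at once that (ii) is a consequence of (i).

\begin{lem}
\label{Lem:Subgroup}
Let $G\leq P\Gamma L_2(K)$ be split and sharply $3$-transitive on $\PP^1(K),$ of characteristic $2$. Then the near-field of $G$ is coupled to $K$.
\end{lem}

\begin{proof}
Let $g\neq1$ lie in the regular normal subgroup of $G_\infty$. Then $g$ is an involution of the form $x\mapsto a\varphi(x)+b$ without fixed points in $K$, and $\varphi^2=1$. If $\varphi\neq1$, there exists $\theta\in K$ with $\theta+\varphi(\theta)=1$. As $g$ is a semi-affine involution, it then fixes the point $\theta\cdot0+\varphi(\theta)\cdot g(0)$. If $\varphi=1$ and $a\neq1$, then $g$ fixes $b/(1-a)$. Hence, $g$ is a translation of $K$. It follows that $V=(K,+)$ and $H\leq\Gamma L_1(K)$.
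\end{proof}

\section{Groups arising from totally singular forms}

\subsection{Singular spaces}
By a \emph{singular space} we mean a triple $(k,V,q)$, where $k$ is a field of characteristic $2$, $V\neq0$ is a $k$-vector space, and $q:V\rightarrow k$ is an injective map satisfying
\[
q(v+v')=q(v)+q(v'),\qquad q(\lambda v)=\lambda^2q(v).
\]
In other words, $q$ is an anisotropic, totally singular quadratic form. A \emph{semi-similarity} is an additive bijection $h$ of $V$ for which there exist $\bar h\in\mathrm{Aut}(k)$ and $\mu_h\in k^\times$ with
\[
h(\lambda v)=\bar h(\lambda)\,h(v),\qquad q(hv)=\mu_h\,\bar h(q(v)).
\]
We identify $\lambda\in k$ with the map $v\mapsto\lambda v$, and write $\PP(V)$ for the set of lines ($1$-dimensional subspaces) of $V$. The \emph{inversion} $w$ is the involution of $V\cup\{\infty\}$ which interchanges $0$ and $\infty$, and sends $v\neq0$ to $v/q(v)$. For $a\in V$, let $t_a$ be the translation $v\mapsto v+a$, fixing $\infty$.

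\begin{pr}
\label{Prop:Group}
Let $(k,V,q)$ be a singular space containing a vector $e$ with $q(e)=1$. Let $H$ be a group of semi-similarities which acts regularly on $V\sm\{0\},$ and contains the scalars $q(v)$ for all $v\neq0$. Set $B=V\rtimes H$. Then
\[
G(V,q,H):=B\cup BwB
\]
is a split sharply $3$-transitive group on $V\cup\{\infty\}$ of characteristic $2,$ and $B$ is the stabiliser of $\infty$.
\end{pr}

\begin{proof}
For $h\in H$, we have $\mu_h=q(he)\in H$ and $hw=\mu_hwh$. Since $w$ inverts the scalars, it follows that
\begin{equation}
\label{Eq:TypeI}
whw=\mu_h^{-1}h\in H.
\end{equation}
Next, for $a\neq0$, we claim that
\begin{equation}
\label{Eq:TypeII}
w\,t_a\,w=t_{w(a)}\;q(a)^{-1}\;w\;t_{w(a)}.
\end{equation}
Indeed, both sides send $0,\infty,w(a)$ to $0,w(a),\infty$, respectively, and they send any other point $v$ to
\[
\frac{v+q(v)a}{1+q(v)q(a)}.
\]
By (\ref{Eq:TypeI}) and (\ref{Eq:TypeII}), we have $wBw\subseteq B\cup BwB$, so that $B\cup BwB$ is a group. It is transitive, and the stabiliser of $\infty$ is $B$, which is sharply $2$-transitive on $V$.
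\end{proof}

{\footnotesize
\begin{rems} \em
(i) The subgroup generated by $w$ and the translations is one of the groups of mixed type $SL_2(K,L)$ studied by Tits and Timmesfeld; cf.\ \cite{Tim}. In the terminology of \cite{BM}, Equations (\ref{Eq:TypeI}) and (\ref{Eq:TypeII}) are relations of type (I) and (II), respectively.

(ii) The map $v\mapsto\sqrt{q(v)}$ embeds $V$ into the field $k^{1/2}$, and $G(V,q,H)$ into $P\Gamma L_2(k^{1/2})$. However, the group is sharply $3$-transitive only on the invariant subset $V\cup\{\infty\}$ of the projective line. If $\dim V\leq2$, the image of $V$ is a subfield, and the group is twisted projective. Thus, the bound $n\geq3$ in Theorem~\ref{Thm:Main} is best possible for these groups.
\end{rems}}

\subsection{Regular actions on lines}
Suppose now that $V$ has finite dimension $n$, and that $\Gamma$ is a group of semi-similarities acting regularly on $\PP(V)$. Then $H=k^\times\rtimes\Gamma$ satisfies the hypotheses of Proposition~\ref{Prop:Group}. By a \emph{field structure} on $V$ we mean a subfield $D$ of $\End_k(V)$ which contains $k$ and has degree $n$ over $k$.

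\begin{lem}
\label{Lem:Criterion}
Let $G=G(V,q,k^\times\rtimes\Gamma)$.
\begin{enumerate}
\item[(i)] If the near-field of $G$ is coupled to a field, then $\Gamma$ normalises a field structure on $V$.
\item[(ii)] If $\Gamma$ is torsion-free, then $n$ is an invariant of the permutation group $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $V=(K,+)$ and $H\leq\Gamma L_1(K)$. Given $\lambda\in k\sm\{0,1\}$, write $\lambda x=a\varphi(x)$ and $(\lambda+1)x=b\psi(x)$ with $a,b\in K^\times$. Then $a\varphi+b\psi+\mathrm{id}=0$, and Dedekind's lemma on the independence of characters gives $\varphi=\psi=\mathrm{id}$. Hence, the field $D\subseteq\End(V)$ of all multiplications of $K$ contains $k$. It is a field structure on $V$, and it is normalised by $H$.

(ii) For $v\neq0$, the map $r_v=q(v)w$ is the unique element of $G$ which interchanges $0$ and $\infty$ and fixes $v$. We have $r_vr_{v'}=q(v)/q(v')$, and it suffices to show that the centraliser of these products in $H$ is $k^\times$. If $\gamma\in\Gamma$ centralises them, then $\bar\gamma$ fixes every square in $k$, so that $\bar\gamma=1$. Hence, $q(\gamma^2v)=\mu_\gamma^2q(v)=q(\mu_\gamma v)$, and $\gamma^2$ is a scalar by injectivity of $q$. Thus, $\gamma^2$ fixes a line, whence $\gamma^2=1$ and $\gamma=1$.
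\end{proof}

\section{Groups of Jordan type}

The results of this section are not needed for Theorem~\ref{Thm:Main}. They explain why totally singular forms appear in it.

\subsection{Jordan division algebras}
Let $J$ be a quadratic Jordan division algebra with identity element $1$ and quadratic operators $Q_x$; see \cite{Ja} for the basic theory. We write
\[
Q_{x,y}=Q_{x+y}-Q_x-Q_y,\qquad N_x=Q_{x,1},\qquad x\circ y=N_xy=N_yx,
\]
as well as $x^2=Q_x1$, and $x^{-1}=Q_x^{-1}x$ for $x\neq0$. Then $x\circ1=2x$, $x\circ x=2x^2$, and $Q_{x^{-1}}=Q_x^{-1}$. We shall use the identities
\begin{align}
Q_{Q_xy}&=Q_xQ_yQ_x,\label{Eq:J1}\\
Q_{y,y^2}&=N_yQ_y,\label{Eq:J2}\\
(x\circ y)^2&=Q_xy^2+Q_yx^2+x\circ Q_yx.\label{Eq:J3}
\end{align}
The first is an axiom. The other two are instances of Macdonald's theorem \cite{LM}: an identity in three variables, of degree at most one in one of them, holds in all quadratic Jordan algebras if it holds in all associative algebras. Finally, for $c\neq0$, the operators $Q_xQ_c^{-1}$ define a quadratic Jordan division algebra with identity element $c$, an \emph{isotope} of $J$.

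\begin{lem}
\label{Lem:Commute}
Suppose that the group generated by the operators $Q_x$ with $x\neq0$ acts freely on $J\sm\{0\}$. Then these operators commute. If $J$ has characteristic $2,$ then, in addition, $Q_{x+y}=Q_x+Q_y$ for all $x,y\in J$.
\end{lem}

\begin{proof}
Let $x,y\neq0$. Linearising (\ref{Eq:J1}), we get $Q_{Q_ya,Q_yb}=Q_yQ_{a,b}Q_y$. Taking $a=y^{-1}$ and $b=1$, and using (\ref{Eq:J2}), we find that $Q_yN_{y^{-1}}=N_y$; that is, $Q_y(x\circ y^{-1})=x\circ y$. Consequently,
\[
Q_xQ_y(x^{-1}\circ y^{-1})=x\circ y=Q_yQ_x(x^{-1}\circ y^{-1}).
\]
Since the action is free, it follows that
\begin{equation}
\label{Eq:Commute}
x\circ y\neq0\ \Longrightarrow\ Q_xQ_y=Q_yQ_x.
\end{equation}

Suppose that the characteristic is not $2$. If $x\circ y=0$, then $x\circ(y\pm1)=\pm2x\neq0$. Hence, $Q_x$ commutes with $Q_{y+1}+Q_{y-1}=2Q_y+2$, and so with $Q_y$.

Now let the characteristic be $2$, and suppose that $x\circ y\neq0$. Then also $(x+1)\circ y\neq0$. By (\ref{Eq:Commute}), $Q_y$ commutes with $Q_x$ and $Q_{x+1}$, hence with $N_x$. Therefore, $Q_xy^2=Q_yx^2$ and $x\circ Q_yx=Q_y(x\circ x)=0$. By (\ref{Eq:J3}), we get $(x\circ y)^2=0$, which is impossible. Thus, $Q_{x,1}=0$ for all $x$.

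Every isotope of $J$ satisfies the hypothesis of the lemma, so that $Q_{x,c}=0$ for all $x$ and $c$, and $Q$ is additive. Finally, by (\ref{Eq:J1}),
\[
(Q_x+Q_y)^2=Q_{(x+y)^2}=Q_{x^2+y^2}=Q_x^2+Q_y^2,
\]
whence $Q_xQ_y=Q_yQ_x$.
\end{proof}

\subsection{The classification}
The regular normal subgroups of the point stabilisers of a split group $G$ are the root groups of a Moufang set. The following definition says that this is the Moufang set attached by De Medts and Weiss \cite{DW} to a Jordan algebra.

\begin{de}
{\em A split sharply $3$-transitive group $G$ is of {\em Jordan type} if $V$ is the additive group of a quadratic Jordan division algebra $J$ such that $G$ contains the map $w$ which interchanges $0$ and $\infty$, and sends $x\neq0$ to $-x^{-1}$.}
\end{de}

By \cite[Theorems 4.1 and 4.2]{DW}, the operators $Q_x$ with $x\neq0$ are the Hua maps of this Moufang set. In particular, they lie in the group generated by $w$ and the translations, and hence in $H$.

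\begin{te}
\label{Thm:Jordan}
Let $G$ be a split sharply $3$-transitive group of Jordan type.
\begin{enumerate}
\item[(i)] If the characteristic of $G$ is not $2,$ then $G$ is twisted projective.
\item[(ii)] If the characteristic of $G$ is $2,$ then $G=G(V,q,H)$ for some singular space $(k,V,q),$ with $H$ as in Proposition~{\em\ref{Prop:Group}}.
\end{enumerate}
\end{te}

\begin{proof}
Let $R\subseteq\End(V)$ be the algebra generated by the operators $Q_x$ over the prime field. Since $H$ acts freely on $V\sm\{0\}$, Lemma~\ref{Lem:Commute} shows that $R$ is commutative.

For $x\neq0$, the map $r_x=Q_xw$ is the unique element of $G$ which interchanges $0$ and $\infty$ and sends $x$ to $-x$. It is an involution, we have $Q_x=r_xr_1$, and $hr_xh^{-1}=r_{hx}$ for $h\in H$. Hence,
\begin{equation}
\label{Eq:Normalise}
hQ_xh^{-1}=Q_{hx}Q_{h1}^{-1},
\end{equation}
so that $H$ normalises $R$.

(i) The element $L_x=\frac12N_x$ of $R$ sends $1$ to $x$. Hence, the map $R\rightarrow V$, $r\mapsto r1$, is surjective, and it is injective since $R$ is commutative. We use it to identify $V$ with $R$. Then $Q_x=L_x^2$, as both sides send $1$ to $x^2$. Since $Q_x$ is a unit of $R$ for $x\neq0$, the ring $R$ is a field $K$, and $x^{-1}$ is the inverse of $x$ in $K$. As $H$ normalises $R$, we have $H\leq\Gamma L_1(K)$. Now $G$ is generated by $H$, the translations, and $w$, and the last two generate $PSL_2(K)$. Thus, $PSL_2(K)\leq G\leq P\Gamma L_2(K)$.

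(ii) We claim that $Q_{rx}=r^2Q_x$ for all $r\in R$ and $x\in V$. This holds for $r=Q_y$ by (\ref{Eq:J1}), and the set of elements $r$ for which it holds is closed under sums and products by Lemma~\ref{Lem:Commute}. If $r\neq0$, then $rx\neq0$ for some $x$, so that $r^2Q_x$, and hence $r$, is a unit of $R$.

Thus, $k=R$ is a field, and $q(x)=Q_x$ makes $V$ into a singular space over $k$ with $q(1)=1$. Its inversion is $w$. By (\ref{Eq:Normalise}), the elements of $H$ are semi-similarities, and $H$ contains all scalars $q(x)$ with $x\neq0$. Hence, $G=G(V,q,H)$.
\end{proof}

{\footnotesize
\begin{rem} \em
Conversely, the groups occurring in Theorem~\ref{Thm:Jordan} are of Jordan type, with $J=K$ in the first case, and $Q_x=q(x)$ in the second. It is conjectured that every proper Moufang set with abelian root groups comes from a quadratic Jordan division algebra; cf.\ \cite[\S1]{Gr}. Theorem~\ref{Thm:Jordan} thus indicates how Conjecture~\ref{Conj:KT} has to be amended: in characteristic $2$, one should admit the groups $G(V,q,H)$.
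\end{rem}}

\section{Generic similarities}

From now on, $n\geq3$ is fixed, and all singular spaces have dimension $n$. Let $\Omega$ be an algebraic closure of $GF(2)$. All fields contain $\Omega$, their automorphisms are assumed to fix $\Omega$ pointwise, and tensor products without subscript are taken over $\Omega$.

\subsection{Generic spaces}
We need two standard facts from field theory; cf.\ \cite[Chap.~V, \S\S13--17]{Bo}.

\begin{enumerate}
\item[(F1)] Elements $g_1,\dots,g_r$ of a field $E$ of characteristic $2$ are \emph{$2$-independent}, that is, $[E^2(g_1,\dots,g_r):E^2]=2^r$, if, and only if, the differentials $dg_1,\dots,dg_r$ are linearly independent over $E$. In this case, the ring $E[y_1,\dots,y_r]/(y_i^2-g_i)_i$ is a field, and the $g_i$ remain $2$-independent in every separable extension of $E$.

\smallskip
\item[(F2)] A commutative $k$-algebra $A$ is \emph{geometrically integral} if $A\otimes_k\bar k$ is a domain, $\bar k$ being an algebraic closure of $k$. In this case, $A\otimes_kA'$ is a domain for every domain $A'\supseteq k$, and $\Frac(A)$ is separable over $k$. The tensor product of two geometrically integral $k$-algebras is geometrically integral.
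\end{enumerate}

\begin{de}
{\em A singular space $(k,V,q)$ is {\em generic} if the field generated over $k^2$ by the ratios $q(v)/q(v')$, with $v'\neq0$, has degree $2^{n-1}$ over $k^2$.}
\end{de}

Equivalently, for some (for every) basis $e_1,\dots,e_n$ of $V$, the elements $q(e_j)/q(e_1)$ with $2\leq j\leq n$ are $2$-independent. By (F1), a generic space remains a generic singular space under separable extension of scalars.

\subsection{Joining two spaces}
Let $(k_1,V_1,q_1)$ and $(k_2,V_2,q_2)$ be generic spaces, with marked non-zero vectors $u_1\in V_1$ and $u_2\in V_2$. For a commutative $(k_1\otimes k_2)$-algebra $A$, consider the isomorphisms $c:A\otimes_{k_2}V_2\rightarrow A\otimes_{k_1}V_1$ satisfying
\begin{equation}
\label{Eq:Join}
c(u_2)=u_1,\qquad\frac{q_1(cy)}{q_1(u_1)}=\frac{q_2(y)}{q_2(u_2)}\quad(y\in A\otimes_{k_2}V_2).
\end{equation}
There is a universal pair $(R,c)$ of this kind, which we call the \emph{join} of the two marked spaces. It does not change if $q_1$ or $q_2$ is multiplied by a scalar, and passing from $c$ to $c^{-1}$ shows that $R$ is symmetric in the two spaces.

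To describe $R$, choose bases $e_1=u_1,e_2,\dots,e_n$ of $V_1$ and $f_1=u_2,f_2,\dots,f_n$ of $V_2$. Set $a_j=q_1(e_j)/q_1(e_1)$ and $b_i=q_2(f_i)/q_2(f_1)$, and write $c(f_i)=\sum_jc_{ij}e_j$ for $i\geq2$. Then $R$ is obtained from the ring
\[
R_0=(k_1\otimes k_2)\big[c_{ij}\ (2\leq i,j\leq n),\ \Delta^{-1}\big],\qquad\Delta=\det(c_{ij})_{2\leq i,j\leq n},
\]
by adjoining elements $c_{21},\dots,c_{n1}$, subject to the relations
\begin{equation}
\label{Eq:JoinRels}
c_{i1}^2=g_i:=b_i+\sum_{j\geq2}a_jc_{ij}^2\qquad(2\leq i\leq n).
\end{equation}

\begin{lem}
\label{Lem:Integral}
The ring $R$ is geometrically integral over $k_1,$ as well as over $k_2$.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider $k_2$. Let $L$ be an algebraic closure of $k_2$, and set $R_1=R_0\otimes_{k_2}L$. Since $\Omega$ is algebraically closed, $R_1$ is a domain, and its field of fractions $E$ is separable over $k_1$ by (F2). Hence, $da_2,\dots,da_n$ are linearly independent over $E$. As $L$ is perfect, we have $db_i=0$, so that
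\[
dg_i=\sum_{j\geq2}c_{ij}^2\,da_j.
\]
The matrix $(c_{ij}^2)$ has determinant $\Delta^2\neq0$, and so the $g_i$ are $2$-independent in $E$. By (F1), adjoining the $c_{i1}$ to $E$ subject to (\ref{Eq:JoinRels}) yields a field. This field contains $R\otimes_{k_2}L$, since the latter ring is a free $R_1$-module.
\end{proof}

Our next result shows that the two spaces have almost nothing in common.

\begin{lem}
\label{Lem:Rigid}
Let $(R,c)$ be as above.
\begin{enumerate}
\item[(i)] If $\ell_1\subseteq V_1$ and $\ell_2\subseteq V_2$ are lines with $c(\ell_2)\subseteq R\otimes_{k_1}\ell_1,$ then $\ell_2=k_2u_2$ and $\ell_1=k_1u_1$.
\item[(ii)] There are no field structures $D_1$ on $V_1$ and $D_2$ on $V_2$ such that $cD_2c^{-1}\subseteq R\otimes_{k_1}D_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Xi$ be an algebraic closure of $\Frac(k_1\otimes k_2)$, and set $W_i=\Xi\otimes_{k_i}V_i$. On $W_i$, the form $q_i/q_i(u_i)$ is the square of a linear form $\psi_i$ with $\psi_i(u_i)=1$. Over $\Xi$, the solutions of (\ref{Eq:Join}) are thus the isomorphisms $c_0:W_2\rightarrow W_1$ with $c_0(u_2)=u_1$ and $\psi_1c_0=\psi_2$. They form a single orbit under the group
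\[
P=\big\{g\in GL(W_2):\,gu_2=u_2,\ \psi_2g=\psi_2\big\}\cong GL(M),
\]
where $M=\ker\psi_2$ has dimension $n-1\geq2$. Each solution $c_0$ is a specialisation of $c$.

(i) Every $c_0$ maps $\Xi\otimes_{k_2}\ell_2$ onto $\Xi\otimes_{k_1}\ell_1$, so that the former line is $P$-invariant. The only $P$-invariant line in $W_2=\Xi u_2\oplus M$ is $\Xi u_2$. The assertion follows.

(ii) In the same way, $P$ would normalise the algebra $A=\Xi\otimes_{k_2}D_2$. The map $a\mapsto au_2$ identifies $A$ with $W_2$, and conjugation by an element of $P$ with its action on $W_2$. Hence, $A=\Xi\cdot1\oplus M$, and $P$ acts on $A$ by algebra automorphisms. Choose $s\in\Xi\sm\{0,1\}$, and let $\tau\in P$ act on $M$ as multiplication by $s$. For $x,y\in M$, we have $\tau(xy)=s^2xy$. Since $s^2$ is not an eigenvalue of $\tau$, it follows that $M\cdot M=0$.

On the other hand, as $D_2$ is a field, any non-zero linear form $\phi$ on $D_2$ yields a non-degenerate bilinear form $(x,y)\mapsto\phi(xy)$, which remains non-degenerate on $A$. The hyperplane $M$ is totally isotropic for this form. Thus, $n-1\leq1$, a contradiction.
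\end{proof}

\section{Regular groups of semi-similarities}

\subsection{A tree of fields}
Let $(k,V,q)$ be a generic space over a countable field. Let $\Gamma$ be a countable torsion-free group acting on it by semi-similarities, and freely on $\PP(V)$. Let $e,u\in V$ be non-zero vectors such that the lines $ke$ and $ku$ lie in different $\Gamma$-orbits. Our aim is to merge these two orbits.

Set $\wt\Gamma=\Gamma\ast\langle t\rangle$, with $t$ of infinite order, and let $T$ be the associated Bass--Serre tree \cite{Se}. Its vertices are the cosets $g\Gamma$, and for each $g\in\wt\Gamma$ there is one edge, running from $g\Gamma$ to $gt\Gamma$. The group $\wt\Gamma$ acts freely on the edges. Each of its elements either fixes a vertex, or translates along an axis.

Inducing from $\Gamma$ to $\wt\Gamma$, we attach to each vertex $v=g\Gamma$ a copy
\[
k_v=(g\Gamma\times k)/\Gamma,\qquad V_v=(g\Gamma\times V)/\Gamma
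\]
of the given space, whose form is defined up to a scalar factor. We identify $(k,V)$ with the copy at the vertex $v_0=\Gamma$. The edge $g$ marks the vector $gu\in V_{g\Gamma}$ and the vector $gte\in V_{gt\Gamma}$. The vectors marked at $v_0$ are $\gamma u$ and $\gamma e$ for $\gamma\in\Gamma$. By our assumptions, it follows that
\begin{equation}
\label{Eq:Distinct}
\text{\em distinct edges at a vertex $v$ mark distinct lines of $V_v$.}
\end{equation}

For an edge $\varepsilon$, let $(R_\varepsilon,c_\varepsilon)$ be the join of the two marked spaces at its ends. For a subtree $S\subseteq T$, let $R_S$ be the algebra over $\bigotimes_{v\in S}k_v$ obtained by adjoining the universal solutions $c_\varepsilon$ of (\ref{Eq:Join}) for all edges $\varepsilon$ of $S$. If $S_1$ and $S_2$ are subtrees meeting in a single vertex $v$, then
\begin{equation}
\label{Eq:Tensor}
R_{S_1\cup S_2}=R_{S_1}\otimes_{k_v}R_{S_2}.
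\end{equation}

We claim that $R_S$ is geometrically integral over $k_v$ for each vertex $v$ of $S$. For finite $S$, we use induction on the number of edges. If $v$ has valency at least $2$ in $S$, the claim follows from (\ref{Eq:Tensor}) and (F2). If $v$ is a leaf, joined by the edge $\varepsilon$ to the vertex $v'$, then
\[
\bar k_v\otimes_{k_v}R_S=(\bar k_v\otimes_{k_v}R_\varepsilon)\otimes_{k_{v'}}R_{S\sm\{v\}}
\]
is a domain by Lemma~\ref{Lem:Integral} and (F2). The general case follows by passing to the direct limit, the transition maps being injective by (\ref{Eq:Tensor}).

Set $k_S=\Frac(R_S)$ and $\wt k=k_T$. The field $\wt k$ is countable, and separable over $k$. In the situation of (\ref{Eq:Tensor}), the subfields $k_{S_1}$ and $k_{S_2}$ of $\wt k$ are linearly disjoint over $k_v$. In particular,
\begin{equation}
\label{Eq:Intersect}
k_{S_1}\cap k_{S_2}=k_v.
\end{equation}

Since $T$ is a tree, the maps $c_\varepsilon$ identify all the spaces $\wt k\otimes_{k_v}V_v$ with the single space $\wt V=\wt k\otimes_kV$, and their forms become proportional. The space $(\wt k,\wt V,q)$ is generic. The whole construction is equivariant, so that $\wt\Gamma$ acts on this space by semi-similarities, extending the action of $\Gamma$ on $V$. Finally, the edge from $\Gamma$ to $t\Gamma$ identifies its two marked vectors; that is,
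\begin{equation}
\label{Eq:Merge}
te=u.
\end{equation}

\subsection{Invariant subspaces}
For a subtree $S$, the $k_S$-span $V_S$ of $V_v$ in $\wt V$ is the same for all vertices $v$ of $S$. We call a subspace $Y$ of $\wt V$ \emph{$S$-rational} if it is spanned by elements of $V_S$. Similarly, a subspace $Y$ of $\End_{\wt k}(\wt V)$ is $S$-rational if it is spanned by elements of $\End_{k_S}(V_S)$.

Every subspace is $S$-rational for some finite subtree $S$. Moreover, if $S_1\cap S_2=\{v\}$, and if $Y$ is both $S_1$-rational and $S_2$-rational, then $Y$ is $v$-rational. Indeed, in coordinates given by a basis of $V_v$, the reduced echelon basis of $Y$ has its entries in $k_{S_1}\cap k_{S_2}$, and (\ref{Eq:Intersect}) applies.

\begin{lem}
\label{Lem:Descent}
Let $\gamma\in\wt\Gamma\sm\{1\},$ and let $Y$ be a $\gamma$-invariant subspace of $\wt V$ or of $\End_{\wt k}(\wt V)$. If $v$ is fixed by $\gamma,$ or lies on the axis of $\gamma,$ then $Y$ is $v$-rational.
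\end{lem}

\begin{proof}
Choose a finite subtree $S$ containing $v$ such that $Y$ is $S$-rational. Then $Y$ is $\gamma^mS$-rational for every integer $m$.

Suppose that $\gamma$ fixes $v$. Since $\gamma$ has infinite order, and acts freely on the edges, there exists $m$ such that $S$ and $\gamma^mS$ have no edge at $v$ in common. Then $S\cap\gamma^mS=\{v\}$.

If $v$ lies on the axis of $\gamma$, then, for large $m$, the trees $\gamma^mS$ and $\gamma^{-m}S$ lie in different components of $T\sm\{v\}$. They are therefore contained in two subtrees meeting only in $v$.

In both cases, the assertion follows from the preceding observation.
\end{proof}

\begin{pr}
\label{Prop:Step}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] The group $\wt\Gamma$ acts freely on $\PP(\wt V)$.
\item[(ii)] The element $t$ normalises no field structure on $\wt V$.
\item[(iii)] If $\gamma\in\Gamma\sm\{1\}$ normalises a field structure on $\wt V,$ then it normalises a field structure on $V$.
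\end{enumerate}
\end{pr}

\begin{proof}
(i) Suppose that $\gamma\neq1$ fixes a line $\ell$. If $\gamma$ fixes a vertex, we may assume, after conjugation, that $\gamma\in\Gamma$. By Lemma~\ref{Lem:Descent}, $\ell$ is $v_0$-rational. Hence, $\gamma$ fixes a line of $V$, contrary to our hypothesis.

Otherwise, $\ell$ is $v$-rational for every vertex $v$ on the axis of $\gamma$. By Lemma~\ref{Lem:Rigid}(i), each edge of the axis marks a vector spanning $\ell$. Considering two consecutive edges, we obtain a contradiction to (\ref{Eq:Distinct}).

(ii) Let $D$ be a field structure on $\wt V$ which is $v$-rational. Then $D_v=D\cap\End_{k_v}(V_v)$ is a domain of dimension $n$ over $k_v$, and hence a field structure on $V_v$. If $t$ normalises $D$, then, by Lemma~\ref{Lem:Descent}, this applies to both ends of an edge on the axis of $t$. That is excluded by Lemma~\ref{Lem:Rigid}(ii).

(iii) If $\gamma$ normalises $D$, then $D$ is $v_0$-rational by Lemma~\ref{Lem:Descent}, and $\gamma$ normalises $D_{v_0}$.
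\end{proof}

\subsection{Passing to the limit}
Iterating this construction, we obtain the following.

\begin{te}
\label{Thm:Regular}
Let $(k_0,V_0,q)$ be a generic space of dimension $n\geq3$ over a countable field. Then there exist a countable extension field $k$ of $k_0,$ over which $V=k\otimes_{k_0}V_0$ is again generic, and a free group $\Gamma$ of semi-similarities of $V,$ such that $\Gamma$ acts regularly on $\PP(V)$ and normalises no field structure on $V$.
\end{te}

\begin{proof}
Fix $e\in V_0\sm\{0\}$, and set $\Gamma_0=1$. We construct an ascending sequence of generic spaces $(k_m,V_m,q)$ over countable fields, together with free groups $\Gamma_m$ acting on them by semi-similarities, and freely on $\PP(V_m)$.

At stage $m$, we consider a non-zero vector $u_m\in V_m$. If $k_mu_m$ lies in the $\Gamma_m$-orbit of $k_me$, we change nothing. Otherwise, we apply the above construction to $e$ and $u_m$, obtaining $\Gamma_{m+1}=\Gamma_m\ast\langle t_m\rangle$ and $V_{m+1}=\wt V_m$. By Proposition~\ref{Prop:Step}(i) and (\ref{Eq:Merge}), the action on lines is again free, and $t_me=u_m$. Since each $V_m$ is countable, the $u_m$ can be chosen in such a way that every non-zero vector of every $V_m$ is considered at some stage. We also arrange that $u_0\notin k_0e$.

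Let $k$, $V$, and $\Gamma$ be the respective unions. Then $\Gamma$ is free, and $V$ is generic, as $2$-independence is preserved in ascending unions. Any given line and any given element of $\Gamma$ are present at some finite stage. Hence, $\Gamma$ acts freely and transitively on $\PP(V)$.

Finally, suppose that $\Gamma$ normalises a field structure $D$ on $V$. For large $m$, $D$ is spanned by $D\cap\End_{k_m}(V_m)$, and this is a field structure on $V_m$ normalised by $t_0$. Applying Proposition~\ref{Prop:Step}(iii) repeatedly, we find that $t_0$ normalises a field structure on $V_1$. This contradicts Proposition~\ref{Prop:Step}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}
\label{Subsec:Proof}
Let $k_0=\Omega(a_2,\dots,a_n)$ be a rational function field, and equip $V_0=k_0^n$ with the form
\[
q(x_1,\dots,x_n)=x_1^2+a_2x_2^2+\cdots+a_nx_n^2.
\]
This is a generic space, and $q$ takes the value $1$. Let $k$, $V$, and $\Gamma$ be as provided by Theorem~\ref{Thm:Regular}, and set
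\[
G_n:=G(V,q,k^\times\rtimes\Gamma).
\]
By Proposition~\ref{Prop:Group}, $G_n$ is a countable split sharply $3$-transitive group of characteristic $2$ satisfying (iii). Assertion (i) follows from Lemma~\ref{Lem:Criterion}(i), and (ii) follows from (i) and Lemma~\ref{Lem:Subgroup}. By Lemma~\ref{Lem:Criterion}(ii), different values of $n$ yield non-isomorphic permutation groups. \qed

{\footnotesize
\begin{prob} \em
Is there a finitely generated group of semi-similarities acting regularly on the lines of a singular space of dimension $3$?
\end{prob}}

\end{document}
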